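\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\theoremstyle{definition}
\newtheorem{example}{Example}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}

\begin{document}

\title{Strategy-Proof Cutoffs for Applicants of Unequal Size:\\ One Run of Deferred Acceptance per School}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The strategy-proofness of deferred acceptance rests on the fact that one arrival displaces at most one applicant. This fails when applicants need unequal numbers of seats, as refugee families and groups of siblings do. We show that strategy-proofness can be restored at no cost in worst-case waste. For $m$ schools and sizes at most $W$, we give a deterministic mechanism that is exactly strategy-proof, has no justified envy, and respects all capacities. It leaves at most $m(W-1)$ wanted seats empty, \emph{whatever the number of applicants}. No mechanism, strategy-proof or not, has a better guarantee. Each school's cutoff comes from its own run of deferred acceptance, in which every \emph{other} school withholds $W-1$ seats. The result extends to reserve systems with any seat-by-seat de-reservation schedule. Among linear resource constraints, we prove that waste can be bounded if all resources measure applicants in the same proportions, and must grow linearly otherwise. A second construction gives bounded waste when tied scores must be treated equally.
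\end{abstract}

\noindent\textbf{Keywords:} Market design, matching with sizes, strategy-proofness, cutoffs, de-reservation.

\noindent\textbf{JEL Codes:} C78, D47, D63, I21.

\section{Introduction}

Centralized admissions usually end with a list of \textbf{cutoffs}. Each school, or each reserve category within a school, announces the lowest priority it accepts. Each applicant then takes her favorite among the schools whose cutoffs she clears. An authority running such a system has three goals besides staying within capacity:
\begin{enumerate}
\item Nobody is turned away in favor of an applicant with lower priority. This is \textbf{fairness}.
\item Nobody gains by misreporting. This is \textbf{strategy-proofness}.
\item Seats that somebody wants do not stay empty. Such seats are \textbf{waste}.
\end{enumerate}

Ayg\"un and Turhan (2023) show how easily these goals come apart. India's technical colleges reduce waste by transferring vacant reserved seats between successive runs of deferred acceptance (DA), and this makes the system manipulable. Ayg\"un and Turhan repair it by moving the transfers into the colleges' choice rules. Their proof follows the route of most incentive results in this field. One checks that the choice rules are substitutable and \emph{size monotone}, so that an arrival displaces at most one applicant, and then applies Hatfield and Milgrom (2005).

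This paper asks what can be done when that route is closed.

\subsection*{Applicants Who Take More Than One Seat}

A refugee family needs several places in one locality. Siblings may need seats at one school. In daycare, an infant takes more teacher time than a four-year-old. In all these markets one arrival can displace several applicants. Each of the natural adaptations of DA then has a drawback:
\begin{enumerate}
\item Selecting the applicant-optimal fair matching is manipulable.
\item Letting the last admitted applicant overflow capacity is also manipulable.
\item Counting every applicant at the largest size is strategy-proof, but it can waste a constant fraction of all seats.
\end{enumerate}

Our solution is to stop asking one run of DA to produce all the cutoffs. Let $W$ be the largest size, and split every applicant into units of size one. For each school $s$, run DA on the units, with $s$ at full capacity and every other school withholding $W-1$ seats. Keep the cutoff of $s$ and discard the rest of that run. Finally, let the unsplit applicants choose at the cutoffs collected in this way. We call this \emph{Separate-Run DA}.

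The cutoffs come from different economies, so it is not evident that they even respect capacities. We prove that they do, and that the mechanism is fair and strategy-proof. It wastes at most $m(W-1)$ seats in a market with $m$ schools. Every applicant does at least as well as in any fair matching that uses $W-1$ fewer seats per school (Theorem 1). Both constants are optimal, and the first is optimal even if incentives are ignored (Theorem 2). No assumption is made on preferences, priorities or the size of the market.

The guarantees carry over to reserves and de-reservation (Theorem 3). We then characterize the linear resource constraints under which a fair, strategy-proof mechanism can keep waste bounded (Theorem 4). Finally, we obtain bounded waste when applicants with tied scores must be treated equally (Theorem 5).

Section 2 sets up the model, and Section 3 shows why the natural adaptations of DA fail. Section 4 contains the mechanism and the results. Section 5 compares them with earlier work, and Section 6 concludes. The proofs are in the Appendix and rely on no outside results.

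\section{Framework}

A \emph{market} has a set $\mathcal I$ of $n$ applicants and a set $\mathcal S$ of $m$ schools. Applicant $i$ has a publicly known \emph{size} $w_i\in\{1,\dots,W\}$ and must be placed whole.\footnote{Rational sizes are covered by choosing a smaller unit of capacity.} School $s$ has an integer capacity $q_s\ge0$ and a strict priority order $\succ_s$ over applicants. For a vector $x$ and a set $U$ of schools, we write $x(U)=\sum_{s\in U}x_s$.

Each applicant has a private strict preference over schools and the outside option $\emptyset$. We write it as the list of her acceptable schools, best first. Every list is allowed.

\subsection{Matchings and Mechanisms}

A \emph{matching} $\mu$ gives each applicant $i$ a school or the outside option, denoted $\mu(i)$. The \emph{load} $\ell_s(\mu)$ is the total size of the applicants at $s$.

\paragraph{Feasibility.} A matching is \emph{feasible} if $\ell_s(\mu)\le q_s$ for every $s$.

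\paragraph{Fairness.} A matching is \emph{fair} if nobody is placed at a school she finds unacceptable and, whenever $i$ prefers $s$ to $\mu(i)$, every applicant at $s$ has higher priority than $i$. A smaller applicant is therefore not allowed to jump ahead of a larger one.

\paragraph{Waste.} A school is \emph{in demand} if some applicant prefers it to her assignment. The \emph{waste} of a feasible matching is
\[
\sum_{s\text{ in demand}}\bigl(q_s-\ell_s(\mu)\bigr).
\]
A fair matching becomes stable once these empty seats are deleted. Waste thus measures the total change in capacities that separates it from stability.

\paragraph{Mechanisms.} A \emph{mechanism} maps each profile of reported lists to a matching. It is fair, or feasible, if all its outcomes are. It is \emph{strategy-proof} if no applicant, at any profile, can obtain an assignment she prefers by reporting a different list.

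\subsubsection*{DA in the Split Market}

The \emph{split market} replaces each applicant $i$ by $w_i$ \emph{units} of size one, all with her list. Each school ranks units by the priority of their owners. The units of one owner are ranked consecutively, in a fixed order. In DA, units apply down their lists, and a school that holds more units than its capacity rejects the lowest. Different units of one applicant may end up at different schools.

\section{Why the Usual Repairs Fail}

At every profile there is a fair, feasible matching that all applicants weakly prefer to any other (Kamada and Kojima, 2024). It is found by running DA on whole applicants, with each school raising its cutoff until its applicants fit.

\subsubsection*{Manipulability of the applicant-optimal fair matching}

\begin{example}
Schools $b$ and $z$ have two seats each. Applicants $h$ and $j$ have size one, and $k$ has size two. The priorities are $h\succ_b k\succ_b j$ and $j\succ_z k$. The lists are
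\[
h:(b),\qquad j:(b,z),\qquad k:(b,z).
\]
Applicant $k$ does not fit at $b$ together with $h$. Since $k$ is turned away, fairness excludes $j$ from $b$ as well. So $j$ goes to $z$, and $k$ is unmatched. If $k$ reports $(z)$ instead, everybody receives her reported first choice, and $k$ gains.
\end{example}

\subsubsection*{Manipulability when capacities may overflow}

One might let a school admit an applicant whenever those ahead of her leave at least one seat. This uses up to $W-1$ extra seats per school, but does not remove the problem.

\begin{example}
Schools $b,c,z$ have capacities $1,2,1$. Applicant $i$ has size two, and $k,u,v$ have size one. The priorities are $u\succ_b k\succ_b i$, $\ i\succ_c u\succ_c v$, and $v\succ_z k$. The lists are
\[
i:(b,c),\qquad k:(b,z),\qquad u:(c,b),\qquad v:(c,z).
\]
Applicant $k$ displaces $i$ from $b$, and $i$ displaces both $u$ and $v$ from $c$. Then $u$ takes $b$ and $v$ takes $z$, leaving $k$ unmatched. By reporting $(z)$, applicant $k$ obtains $z$.
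\end{example}

\subsubsection*{Waste when heads are counted}

Ordinary DA with room for $\lfloor q_s/W\rfloor$ applicants at each school $s$ is fair, feasible and strategy-proof. But if the admitted applicants have size one, at most a fraction $1/W$ of the seats is used.

\section{One Run per Cutoff}

Let
\[
r_s=\max\{q_s-(W-1),\,0\}
\]
be the \emph{reduced capacity} of school $s$. Let $q^{(s)}$ be the capacity vector that equals $q_s$ at $s$ and $r_t$ at every $t\ne s$.

\subsection*{The Separate-Run DA Mechanism}

\paragraph{Step 1.} For each school $s$, run DA in the split market with capacities $q^{(s)}$. Call this \emph{run $s$}. Applicant $i$ \emph{clears} $s$ if, in run $s$, school $s$ rejects no unit of $i$ and no unit of an applicant with higher priority than $i$.

\paragraph{Step 2.} Assign each applicant to her favorite acceptable school among those she clears. If there is none, she is unmatched.

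\medskip
The $m$ runs are independent of each other, and each involves at most $mnW$ applications. When $W=1$, they all coincide with ordinary DA.

\begin{example}
Return to Example 1. In run $b$, school $b$ holds $h$ and one unit of $k$, so only $h$ clears $b$. In run $z$, school $b$ has one seat, and $z$ ends up with $j$ and one unit of $k$. So $j$ clears $z$ and $k$ does not. The mechanism sends $h$ to $b$ and $j$ to $z$.

Suppose $k$ reports $(z)$. Now $j$ clears $b$ and goes there. In run $z$, however, $j$ still moves to $z$, so $k$ remains unmatched.
\end{example}

\begin{thm}
In every market, Separate-Run DA is strategy-proof, fair and feasible. Moreover, at every profile:
\begin{enumerate}
\item[(a)] its waste is at most $m(W-1)$;
\item[(b)] every applicant weakly prefers its outcome to every fair matching whose loads are at most the reduced capacities $r$.
\end{enumerate}
\end{thm}

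The idea is that each run contains at most $W-1$ seats above the reduced capacities, and that rejections move this excess around without increasing it. Suppose an applicant clears $s$, but in run $s$ some of her units sit at schools she prefers. We show that the excess can be moved from $s$ to one of those schools in such a way that she fits there whole. She then clears that school in its own run. Hence everybody who finally chooses $s$ was fully counted at $s$ in run $s$, which gives feasibility. The same argument shows that she receives her favorite school from a menu that does not depend on her report.

If extra seats are available, one can apply Theorem 1 to the capacities $q_s+W-1$. The result is a fair, strategy-proof mechanism that exceeds no capacity by more than $W-1$. Every applicant weakly prefers its outcome to the applicant-optimal fair matching.

Neither constant in Theorem 1 can be improved.

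\begin{thm}
\leavevmode
\begin{enumerate}
\item[(a)] For all $m$ and $W$, there is a market and a profile at which every fair, feasible matching has waste at least $m(W-1)$.
\item[(b)] If $m\ge W\ge2$, there is a market in which no strategy-proof, fair, feasible mechanism satisfies Theorem 1(b) with $W-2$ withheld seats in place of $W-1$.
\end{enumerate}
\end{thm}

The bound in Theorem 1(a) concerns total waste. As Example 3 shows, the empty seats may be concentrated at one school. The proof of Theorem 2 shows that a Pareto improvement cannot always remove this concentration while preserving strategy-proofness, fairness and feasibility.

\subsection{Reservations and De-reservations}

To model reserves, let the schools be \emph{divisions}, that is, pairs of an institution and a category. An applicant's list names, for each acceptable institution in turn, its open division and then the reserved division for which she claims eligibility. Concealing a membership amounts to deleting divisions from the list.

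A \emph{transfer schedule} specifies, for each division $d$, a finite sequence $f_d(1),\dots,f_d(L_d)$ of other divisions. If $d$ gives up $v_d\in\{0,\dots,L_d\}$ seats, the $k$-th of them goes to $f_d(k)$. Its resulting capacity is
\[
q_d(v)=q_d-v_d+\bigl|\{(e,k):k\le v_e,\ f_e(k)=d\}\bigr|.
\]
Transfers may go forward or backward, form cycles, or cross institutions. India's rule sends every vacant seat reserved for the Other Backward Classes to the open division of the same institution.

\begin{thm}
For every market with $m$ divisions and every transfer schedule, there is a strategy-proof mechanism that selects a fair matching $\mu$ and transfers $v$ such that:
\begin{enumerate}
\item[(a)] $\ell_d(\mu)\le q_d(v)$ for every division $d$;
\item[(b)] a division that is in demand gives up no seats;
\item[(c)] the empty seats $q_d(v)-\ell_d(\mu)$ add up to at most $m(W-1)$ over the divisions that are in demand or have $v_d<L_d$.
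\end{enumerate}
\end{thm}

In particular, nobody gains by concealing a membership. If an institution uses one merit order, fairness also implies that all holders of its open seats outrank all holders of its reserved seats. This is the ordering of cutoffs that Ayg\"un and Turhan (2023) identify as a goal of the Indian authorities.

\subsection{Characterization of the Constraints That Allow Bounded Waste}

Now let each applicant have a public type from a finite set. Each school has one or more \emph{resources}, such as teachers and floor space. A resource has a \emph{usage vector} of positive integers, which states how much of it each type consumes. A market specifies the applicants, their types, the priorities, and an integer capacity for each resource.

A matching is feasible if no resource is overused. The \emph{slack} of a school is the smallest unused amount among its resources. Waste is the total slack of the schools in demand.

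\begin{thm}
Fix $m\ge2$ schools, the types, and the usage vectors.
\begin{enumerate}
\item[(a)] If all usage vectors are proportional, there is a constant $K$ such that every market has a strategy-proof, fair, feasible mechanism with waste at most $K$ at every profile.
\item[(b)] Otherwise, there are $\delta>0$ and markets with arbitrarily large $n$ in which every strategy-proof, fair, feasible mechanism has waste at least $\delta n$ at some profile.
\end{enumerate}
\end{thm}

Thus a common measure of size is exactly what bounded waste requires. Without one, a cycle of rejections can return more demand than it started with. Part (b) also holds for lotteries over fair, feasible matchings that are strategy-proof for all expected-utility maximizers.

\subsection{Tied Scores}

Return to the model of Section 2, but allow ties in priorities. Fairness now requires that, whenever $i$ prefers $s$ to her assignment, everybody at $s$ has \emph{strictly} higher priority than $i$. A school must therefore accept or refuse a tied group as a whole. The members of a refused group can go to different schools, so the group does not behave like one large applicant. A different construction is needed.

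\begin{thm}
Suppose that every indifference class of every priority order has total size at most $W$. Then there is a strategy-proof, fair, feasible mechanism with waste at most $Wm(m+1)/2$ at every profile.
\end{thm}

\section{Related Literature}

The paper is connected to four lines of work.

\paragraph{1. Reserves and de-reservation.}
Westkamp (2013) and Ayg\"un and Turhan (2020, 2023) build seat transfers into choice rules for applicants of size one. Baswana et al.\ (2019) describe the Indian procedure, in which each run of DA sets the capacities for the next. Separate-Run DA also runs DA many times, but no run takes input from another. Theorem 3 is a reduction to Theorem 1 by the familiar device of dummy agents.

\paragraph{2. Incentives under DA.}
Dubins and Freedman (1981) and Roth (1982) prove that DA is strategy-proof. Hatfield and Milgrom (2005) and Hatfield, Kominers and Westkamp (2021) show that size monotonicity, in a suitable form, is essentially necessary when outcomes must be stable under fixed choice rules. Our mechanism falls outside those results because a school's decision can depend on applicants who are placed at schools they prefer, as in Example 3. The counting in our Lemmas 2 and 3 descends from the blocking lemma (Gale and Sotomayor, 1985). Our use of cutoffs follows Azevedo and Leshno (2016) and Kamada and Kojima (2024).

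\paragraph{3. Matching with sizes.}
Stable matchings may fail to exist when applicants have sizes (McDermid and Manlove, 2010). Dean, Goemans and Immorlica (2006) obtain stability by overloading each school by at most one applicant. We take from this literature the comparison with the divisible market, which Ba\"iou and Balinski (2002) analyze.

The closest work on incentives is by Kawase and Iwasaki (2017), who study budgets and coalitional stability. In their general model, the strategy-proof mechanism may exceed a budget by a \emph{factor} of about the largest wage over the smallest. They reach an \emph{additive} excess by giving up strategy-proofness, and recover it in two special cases. Theorem 1 gives an additive guarantee with strategy-proofness for all priorities. It requires an applicant's size to be the same at all schools, and it bounds waste in total, not school by school.

Kamada and Kojima (2024) study the applicant-optimal fair matching under general constraints and show that it is manipulable in general. Delacr\'etaz, Kominers and Teytelboym (2023) allow multidimensional sizes and a weaker priority requirement. They obtain a strategy-proof variant of DA by rejecting additional families. Ehlers and Yenmez (2026) study the welfare gained by letting schools pass over applicants who do not fit. We know of no earlier fair, feasible, strategy-proof mechanism for unequal sizes whose waste is bounded independently of the capacities and the number of applicants.

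\paragraph{4. Approximate solutions and ties.}
Nguyen and Vohra (2018) restore stability with couples through small changes in capacities, without exact strategy-proofness. Azevedo and Budish (2019) relax strategy-proofness in large markets. We keep incentives exact and relax only the use of seats. Bir\'o and Kiselgof (2015) show that the standard cutoff procedures with equal treatment of ties are manipulable. The proof of Theorem 5 uses submodular capacities on sets of schools, a tool developed for matching by Kojima, Tamura and Yokoo (2018). Its quadratic correction was suggested by the carpool problem of Ajtai et al.\ (1998).

\section{Conclusion}

Unequal sizes destroy the property on which the strategy-proofness of DA rests. Nevertheless, fairness and exact strategy-proofness can be kept, with no more total waste in the worst case than indivisibility already forces. It suffices to compute each cutoff in its own run of DA. Among linear constraints, bounded waste is possible exactly when applicants have a common measure of size.

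Two questions remain open. We do not know whether a fair, strategy-proof mechanism can bound the waste at \emph{each} school by a function of $W$ alone. We also do not know whether the bound for ties can be made linear in $m$.

\section{APPENDIX}

\paragraph{Cutoffs.}
Suppose each agent has a size, a list, and a score in $\{1,\dots,N\}$ at each school, with higher scores being better. A \emph{cutoff vector} is an element $p$ of $\{1,\dots,N+1\}^{\mathcal S}$. At $p$, an agent \emph{demands} her favorite acceptable school $s$ among those where her score is at least $p_s$, if there is one. Let $\ell_s(p)$ be the total size of the agents who demand $s$, and let $\ell_U(p)=\sum_{s\in U}\ell_s(p)$.

For a vector $k\ge0$, call $p$ \emph{$k$-feasible} if $\ell_s(p)\le k_s$ for all $s$. A \emph{$k$-step} raises by one the cutoff of a school $s$ with $\ell_s(p)>k_s$. A cutoff of $N+1$ gives load zero, so every sequence of $k$-steps is finite.

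\begin{lem}
\leavevmode
\begin{enumerate}
\item[(a)] If $p\le p'$ and $p_s=p'_s$, then $\ell_s(p)\le\ell_s(p')$.
\item[(b)] If $p\le p'$ and the two vectors agree outside $U$, then $\ell_U(p')\le\ell_U(p)$.
\item[(c)] There is a least $k$-feasible vector $p(k)$. It is reached by taking $k$-steps from $(1,\dots,1)$ for as long as possible.
\item[(d)] Suppose all sizes are one, the scores at each school are distinct, and $k$ is integral. In any sequence of $k$-steps, a school $s$ that has been raised has load at least $k_s$ from then on.
\end{enumerate}
\end{lem}

\paragraph{Proof of Lemma 1.}
(a) An agent who demands $s$ at $p$ can still obtain $s$ at $p'$, and has no new options.

(b) Suppose an agent demands $s\in U$ at $p'$. At $p$ she demands either $s$ or a better school. In the second case that school's cutoff differs between $p$ and $p'$, so it lies in $U$.

(c) Let $p'$ be $k$-feasible. If $p\le p'$ and $p_s=p'_s$, then $\ell_s(p)\le k_s$ by (a), so no step raises $s$. The process therefore stays below $p'$. It ends at a $k$-feasible vector.

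(d) Just before its most recent raise, $s$ had load at least $k_s+1$. That raise removed at most one agent. By (a), raising other schools removes none. \hfill$\square$

\paragraph{Proof of Theorem 1.}
Work in the split market. At each school, give the $N=\sum_i w_i$ units the scores $1,\dots,N$ according to their ranking. Let $\theta_{is}$ be the lowest score of a unit of $i$ at $s$. The process in Lemma 1(c) is DA. Hence $i$ clears $s$ if and only if $\theta_{is}\ge p^*_s$, where
\[
p^*_s=p\bigl(q^{(s)}\bigr)_s .
\]

Write $\ell^{-i}$ for the loads when the units of $i$ are deleted and all other scores are unchanged. Define the \emph{menu} $M_i$ as the set of schools $t$ for which some cutoff vector $p$ satisfies
\begin{equation}\label{menu}
p_t\le\theta_{it},\qquad \ell^{-i}_t(p)\le q_t-w_i,\qquad \ell^{-i}_u(p)\le r_u\quad\text{for all }u\ne t.
\end{equation}
The menu does not depend on the report of $i$. We need two lemmas about it.

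\begin{lem}
Whatever she reports, applicant $i$ clears every school in $M_i$.
\end{lem}

\paragraph{Proof of Lemma 2.}
Let $t$ and $p$ satisfy \eqref{menu}. In the market that includes $i$, start from $p$ and take $r$-steps at schools other than $t$ for as long as possible. Let $p'$ be the result, and let $U$ consist of $t$ and the schools that were raised. By Lemma 1(b) and \eqref{menu},
\[
\ell_U(p')\le \ell^{-i}_U(p')+w_i\le\ell^{-i}_U(p)+w_i\le q_t+r(U\setminus\{t\}).
\]
By Lemma 1(d), each $u\in U\setminus\{t\}$ has $\ell_u(p')\ge r_u$. Hence $\ell_t(p')\le q_t$. All other schools are within their reduced capacities, so $p'$ is $q^{(t)}$-feasible. Therefore $p^*_t\le p'_t=p_t\le\theta_{it}$. \hfill$\square$

\begin{lem}
Let $p$ be a cutoff vector and $T$ a nonempty set of schools. Suppose that each $t\in T$ has $r_t\ge1$ and is demanded at $p$ by some unit of $i$. Suppose also that
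\begin{equation}\label{excess}
\ell^{-i}_U(p)-r(U)\le W-1-w_i\qquad\text{for every }U\supseteq T.
\end{equation}
Then $T\cap M_i\ne\emptyset$.
\end{lem}

\paragraph{Proof of Lemma 3.}
Delete the units of $i$. For each $t\in T$ with $p_t>\theta_{it}$, lower $p_t$ to $\theta_{it}$. Some unit of $i$ has a score of at least $p_t$, and her scores are consecutive, so all the scores passed over belong to her. The loads $\ell^{-i}$ are thus unchanged. We may therefore assume that $p_t\le\theta_{it}$ on $T$.

First set the cutoff of every $t\in T$ to $\theta_{it}$. Then take $r$-steps for as long as possible, subject to one restriction: at least one school of $T$ must never take a step. Let $p'\ge p$ be the result, and let $T_0\neq\emptyset$ be the set of schools in $T$ that took no step.

Each $t\in T_0$ has $p'_t=\theta_{it}$. The restriction can block a school only if it is the sole member of $T_0$. So, for every $t\in T_0$, all schools $u\ne t$ satisfy $\ell^{-i}_u(p')\le r_u$. Also, $r_t\ge1$ gives $q_t=r_t+W-1$. By \eqref{menu}, it remains to find $t\in T_0$ with
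\begin{equation}\label{goal}
\ell^{-i}_t(p')-r_t\le W-1-w_i .
\end{equation}

\emph{Case 1: some $t\in T_0$ has $\ell^{-i}_t(p')\le r_t-1$.} Then \eqref{goal} holds because $w_i\le W$.

\emph{Case 2: every $t\in T_0$ has $\ell^{-i}_t(p')\ge r_t$.} Let $U$ consist of $T$ and all schools that took a step. By Lemma 1(d), every $u\in U$ has $\ell^{-i}_u(p')\ge r_u$. The vectors $p$ and $p'$ agree outside $U$. For any $t\in T_0$, Lemma 1(b) and \eqref{excess} now give
\[
\ell^{-i}_t(p')-r_t\le\ell^{-i}_U(p')-r(U)\le\ell^{-i}_U(p)-r(U)\le W-1-w_i .
\]
This is \eqref{goal}. \hfill$\square$

\medskip
Let $\mu$ be the outcome of the mechanism.

\subparagraph{Fairness.}
Only acceptable schools are assigned. If $\mu(j)=s$ and $i\succ_s j$, then $i$ clears $s$. So she does not prefer $s$ to $\mu(i)$.

\subparagraph{Feasibility.}
Let $\mu(i)=a$ and $p=p(q^{(a)})$. We claim that all units of $i$ demand $a$ at $p$.

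Since $i$ clears $a$, each of her units demands $a$ or a better school. Let $T$ be the set of better schools that her units demand, and suppose $T\ne\emptyset$. Each $t\in T$ has $1\le\ell_t(p)\le r_t$. To verify \eqref{excess}, take $U\supseteq T$.
\begin{itemize}
\item If $a\in U$, then $\ell_U(p)\le r(U)+W-1$, and all $w_i$ units of $i$ demand schools in $U$. So $\ell^{-i}_U(p)-r(U)\le W-1-w_i$.
\item If $a\notin U$, then $\ell_U(p)\le r(U)$, and at least one unit of $i$ demands a school in $U$. So $\ell^{-i}_U(p)-r(U)\le-1\le W-1-w_i$.
\end{itemize}
By Lemmas 3 and 2, applicant $i$ clears a school in $T$. This contradicts $\mu(i)=a$ and proves the claim.

The claim holds for every applicant assigned to $a$. Hence $\ell_a(\mu)\le\ell_a(p)\le q_a$.

\subparagraph{Strategy-proofness.}
If $\mu(i)=a$, the claim shows that $p(q^{(a)})$ satisfies \eqref{menu} with $t=a$. So, under any report, $i$ receives a school in $M_i$ or is unmatched. By Lemma 2, a truthful report gives her an outcome at least as good as every element of $M_i\cup\{\emptyset\}$. Since $M_i$ does not depend on her report, she cannot gain by lying.

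\subparagraph{Part (b).}
Let $\bar p=p(r)$, and suppose a unit of $i$ demands $t$ at $\bar p$. Then $r_t\ge1$, and $\ell^{-i}_U(\bar p)\le r(U)-1$ for all $U\ni t$. Lemma 3 with $T=\{t\}$ gives $t\in M_i$. By Lemma 2,
\begin{equation}\label{dom}
\text{$i$ weakly prefers $\mu(i)$ to the demand at $\bar p$ of each of her units.}
\end{equation}

Let $\nu$ be a fair matching with loads at most $r$. Set $p_s=\min\{\theta_{js}:\nu(j)=s\}$, or $p_s=N+1$ if $s$ is empty. By fairness, every unit of every applicant $i$ demands $\nu(i)$ at $p$. So $p$ is $r$-feasible, and $\bar p\le p$. Each unit of $i$ therefore does at least as well as $\nu(i)$ at $\bar p$. Part (b) follows from \eqref{dom}.

\subparagraph{Part (a).}
Let $F=\{s:\bar p_s>1\}$. By Lemma 1(d), $\ell_F(\bar p)\ge r(F)$. If a unit prefers a school to its demand at $\bar p$, that school lies in $F$. Together with \eqref{dom}, this has two consequences.

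First, every school in demand at $\mu$ lies in $F$. Second, if a unit of $i$ demands a school in $F$ at $\bar p$, then $\mu(i)\in F$. The second fact gives $\sum_{s\in F}\ell_s(\mu)\ge r(F)$. Since $\mu$ is feasible, its waste is at most
\[
\sum_{s\in F}\bigl(q_s-\ell_s(\mu)\bigr)\le q(F)-r(F)\le m(W-1). \tag*{$\square$}
\]

\paragraph{Proof of Theorem 2.}
(a) Give each school $2W-1$ seats and two applicants of size $W$ who list only that school. In any fair, feasible matching, each school is in demand and has at least $W-1$ empty seats.

(b) Schools $b_1,\dots,b_{m-1}$ have capacity $W$, and school $z$ has capacity $W+m-2$. Applicant $k$ has size $W$. For each $t\le m-1$ there are two applicants of size one: $h_t$ with list $(b_t)$, and $j_t$ with list $(b_t,z)$. The priorities satisfy $h_t\succ_{b_t}k\succ_{b_t}j_t$ and $j_t\succ_z k$. Fix a strategy-proof, fair, feasible mechanism.

Suppose $k$ reports $(b_1,\dots,b_{m-1},z)$. She is not at $b_t$, since fairness would put $h_t$ there too and exceed capacity. By fairness, no $j_t$ is then at $b_t$. If $k$ were at $z$, fairness would put every $j_t$ at $z$, for a load of $W+m-1$. So $k$ is unmatched.

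By strategy-proofness, $k$ is also unmatched when she reports $(z)$. At that profile, giving everybody her first choice is fair. It leaves $W-2$ seats empty at each $b_t$, and $m-2\ge W-2$ seats empty at $z$. Applicant $k$ strictly prefers this matching to the mechanism's outcome. \hfill$\square$

\medskip
At the last profile, Separate-Run DA places $h_t$ and $j_t$ at $b_t$. Any strategy-proof, fair, feasible mechanism that Pareto improves on it must do the same, and must leave $k$ unmatched. It therefore wastes all $W+m-2$ seats of $z$.

\paragraph{Proof of Theorem 3.}
For each $d$ and $k\le L_d$, add a \emph{placeholder} $(d,k)$ of size one with the fixed list $(d,f_d(k))$. At $d$, the placeholders $(d,1),\dots,(d,L_d)$ rank in this order, below all real applicants. At $f_d(k)$, the placeholder $(d,k)$ ranks above all real applicants. Give division $d$ the capacity
\[
\hat q_d=q_d+\bigl|\{(e,k):f_e(k)=d\}\bigr| .
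\]
Apply Separate-Run DA, and let $\mu$ be its outcome restricted to the real applicants. Strategy-proofness and fairness follow from Theorem 1.

In run $d$, the placeholders with $f_e(k)=d$ outrank everybody else who can apply to $d$, and there are at most $\hat q_d$ of them. So they all clear $d$. Thus each placeholder $(e,k)$ is assigned to $e$ or to $f_e(k)$. By fairness, the placeholders $(d,k)$ assigned to $d$ are those with $k\le v_d$, for some $v_d\in\{0,\dots,L_d\}$. This defines $v$.

The number of empty seats at $d$ in the enlarged market is
\[
\hat q_d-\ell_d(\mu)-v_d-\bigl|\{(e,k):k>v_e,\ f_e(k)=d\}\bigr|=q_d(v)-\ell_d(\mu).
\]
Feasibility now gives (a). If a real applicant prefers $d$ to her assignment, fairness excludes the placeholders $(d,k)$ from $d$, which gives (b). If $v_d<L_d$, then $(d,L_d)$ prefers $d$ to its assignment. So every division counted in (c) is in demand in the enlarged market, and Theorem 1(a) gives (c). \hfill$\square$

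\paragraph{Proof of Theorem 4.}
(a) Write the usage vector of each resource $\rho$ as $\lambda_\rho w$, where $w$ is a common vector of positive integers and $\lambda_\rho$ is a positive integer. Let $W$ be the largest entry of $w$, and let $\lambda=\max_\rho\lambda_\rho$.

Let $Q_\rho$ be the capacity of $\rho$, and let $q_s$ be the minimum of $\lfloor Q_\rho/\lambda_\rho\rfloor$ over the resources of $s$. With sizes $w$, a matching is feasible exactly when $\ell_s(\mu)\le q_s$ for all $s$. The slack of $s$ is at most $\lambda(q_s-\ell_s(\mu)+1)$. By Theorem 1, we can take $K=\lambda mW$.

(b) Since $m\ge2$, there are two non-proportional usage vectors that belong to different schools, $a$ and $b$. Hence there are two types, $1$ and $2$, that use amounts $a_1,a_2$ of a resource at $a$ and amounts $b_1,b_2$ of a resource at $b$, with
\[
\gamma=\frac{a_2b_1}{a_1b_2}>1 .
\]
Make all other resources so plentiful that they never determine feasibility or slack. Nobody will list any other school.

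Choose rational numbers $g$ and $\alpha$ with
\[
1-\frac1\gamma<g<\gamma-1,\qquad (1+g)\frac{b_2}{b_1}<\alpha<\frac{a_2}{a_1}.
\]
Both intervals are nonempty. For a large integer $L$ that clears denominators, take a group $A$ of $\alpha L$ applicants of type 1, and groups $B$ and $G$ of $L$ and $gL$ applicants of type 2. The capacities are $Q_a=|B|a_2$ and $Q_b=|A|b_1$. The priorities are
\[
B\succ_a G\succ_a A,\qquad A\succ_b G\succ_b B,
\]
and both schools order $G$ in the same way. The two quantities
\begin{equation}\label{vac}
Q_a-|A|a_1\qquad\text{and}\qquad Q_b-(|B|+|G|)b_2
\end{equation}
are fixed positive multiples of $L$, and hence of $n$. Start from the profile at which $A$ and $G$ report $(a,b)$, and $B$ reports $(b,a)$.

\subparagraph{Step 1: no fair, feasible matching places a member of $G$.}
Suppose one does. We first show that some member of $A$ is at $a$. Assume not. If $b$ admitted anybody from $G\cup B$, fairness would put all of $A$ at $b$ too, exceeding $Q_b$. So $b$ admits nobody from $G\cup B$, and a member of $G$ is at $a$. Fairness then puts all of $B$ at $a$ too, exceeding $Q_a$.

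So $y\ge1$ members of $A$ are at $a$. By fairness, all of $G$ is at $a$ and all of $B$ is matched. Let $x$ members of $B$ be at $b$. Feasibility at $a$ gives $ya_1\le(x-|G|)a_2$. In particular $x\ge1$, so by fairness all of $A$ is matched. Feasibility at $b$ then gives $xb_2\le yb_1$. Combining the two inequalities yields $x\le\gamma(x-|G|)$. Hence $|G|\le(1-1/\gamma)|B|$, contrary to the choice of $g$.

\subparagraph{Step 2: change the reports in $G$.}
Fix a strategy-proof, fair, feasible mechanism. Switch the members of $G$ to $(b,a)$ one at a time, from highest priority to lowest. The first is unmatched before her switch, by Step 1. Anyone who is unmatched before her switch is unmatched after it, by strategy-proofness. Fairness then implies that the next member is unmatched. After the last switch, the lowest member of $G$ is unmatched, so no member of $A$ is at $a$.

\subparagraph{Step 3: change the reports in $A$.}
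Switch the members of $A$ to $(a)$ one at a time, in decreasing order of $\succ_a$. A member who is not at $a$ before her switch is not at $a$ after it, by strategy-proofness. By fairness, neither is the next member. At the final profile, the lowest member of $A$ is unmatched, so $a$ is in demand.

If no applicant of type 2 is at $a$, the slack of $a$ is at least the first quantity in \eqref{vac}. Otherwise $b$ is in demand. Nobody in $A$ lists $b$, so its slack is at least the second quantity in \eqref{vac}. This proves (b). For lotteries, each statement in Steps 2 and 3 holds with probability one, by the same argument. \hfill$\square$

\paragraph{Proof of Theorem 5.}
Applicants are not split in this proof, and tied applicants receive equal scores. Raising a cutoff by one therefore moves applicants of total size at most $W$.

Let $c=W(m-1)/2$, and call a school \emph{active} if $q_s\ge c$. Inactive schools admit nobody, and we omit them from cutoff vectors. For a set $U$ of active schools, define
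\[
\kappa(U)=q(U)-W\binom{|U|}{2},\qquad E_p(U)=\ell_U(p)-\kappa(U).
\]
Then $\kappa(U)\ge q(U)-c|U|\ge0$. Counting pairs gives
\begin{equation}\label{super}
E_p(U\cup V)+E_p(U\cap V)=E_p(U)+E_p(V)+W\,|U\setminus V|\,|V\setminus U| .
\end{equation}

Call $p$ \emph{safe} at a profile if $E_p(U)\le0$ for all $U$. The vector $(N+1,\dots,N+1)$ is safe. Let $p^*$ be the coordinatewise minimum of all safe vectors. The mechanism gives each applicant her demand at $p^*$. This matching is fair.

\subparagraph{Feasibility.}
For each active $s$, some safe $p\ge p^*$ has $p_s=p^*_s$. By Lemma 1(a), $\ell_s(p^*)\le\ell_s(p)\le\kappa(\{s\})=q_s$.

\subparagraph{Strategy-proofness.}
Suppose $i$ obtains school $a$ with some report. Among the vectors that are safe at that profile, take one, $p$, with the smallest $p_a$. Then $i$ demands $a$ at $p$. Now replace her report by her true list. This cannot increase the load of any set that contains $a$. Hence, at the true profile,
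\begin{equation}\label{inv}
E_p(U)\le0\qquad\text{for all }U\ni a .
\end{equation}
We make $p$ safe by raising cutoffs other than $p_a$, while preserving \eqref{inv}.

If $p$ is not safe, let $V$ maximize $E_p$. Then $E_p(V)>0$, so $a\notin V$. Since $\kappa(V)\ge0$, some $s\in V$ has positive load. Raise $p_s$ by one, and consider any $U\ni a$.
\begin{itemize}
\item If $s\in U$, the load of $U$ does not increase, by Lemma 1(b).
\item If $s\notin U$, then $a\in U\setminus V$ and $s\in V\setminus U$. Before the raise, \eqref{super} gives
\[
E_p(U)\le E_p(U\cup V)+\bigl[E_p(U\cap V)-E_p(V)\bigr]-W\le-W,
\]
by \eqref{inv} and the choice of $V$. The raise adds at most $W$ to the load of $U$.
\end{itemize}
So \eqref{inv} is preserved. The process ends at a vector that is safe at the true profile and has the same cutoff at $a$. Thus $i$ meets the cutoff of $a$ when she is truthful, and her truthful outcome is at least as good as $a$.

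\subparagraph{Waste.}
Let $k_s=q_s-c$ for active $s$, and let $\bar p=p(k)$. This vector is safe, so $p^*\le\bar p$. Let $F=\{s:\bar p_s>1\}$. As in Lemma 1(d), every $s\in F$ has $\ell_s(\bar p)>q_s-c-W$.

The vectors $p^*$ and $\bar p$ agree outside $F$. Hence $\ell_F(p^*)\ge\ell_F(\bar p)$ by Lemma 1(b), and every active school in demand lies in $F$. The active schools therefore waste at most $|F|(c+W)$ seats. Each inactive school wastes fewer than $c$. The total is at most $m(c+W)=Wm(m+1)/2$. \hfill$\square$

\section*{References}
\begin{small}
\begin{list}{}{\leftmargin=1.5em \itemindent=-1.5em \itemsep=1pt}
\item Ajtai, M., J. Aspnes, M. Naor, Y. Rabani, L. Schulman and O. Waarts (1998). Fairness in scheduling. \emph{Journal of Algorithms} 29.
\item Ayg\"un, O. and B. Turhan (2020). Dynamic reserves in matching markets. \emph{Journal of Economic Theory} 188.
\item Ayg\"un, O. and B. Turhan (2023). How to de-reserve reserves: Admissions to technical colleges in India. \emph{Management Science} 69.
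\item Azevedo, E. and E. Budish (2019). Strategy-proofness in the large. \emph{Review of Economic Studies} 86.
\item Azevedo, E. and J. Leshno (2016). A supply and demand framework for two-sided matching markets. \emph{Journal of Political Economy} 124.
\item Ba\"iou, M. and M. Balinski (2002). The stable allocation (or ordinal transportation) problem. \emph{Mathematics of Operations Research} 27.
\item Baswana, S., P. P. Chakrabarti, S. Chandran, Y. Kanoria and U. Patange (2019). Centralized admissions for engineering colleges in India. \emph{INFORMS Journal on Applied Analytics} 49.
\item Bir\'o, P. and S. Kiselgof (2015). College admissions with stable score-limits. \emph{Central European Journal of Operations Research} 23.
\item Dean, B., M. Goemans and N. Immorlica (2006). The unsplittable stable marriage problem. \emph{IFIP International Conference on Theoretical Computer Science}.
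\item Delacr\'etaz, D., S. D. Kominers and A. Teytelboym (2023). Matching mechanisms for refugee resettlement. \emph{American Economic Review} 113.
\item Dubins, L. and D. Freedman (1981). Machiavelli and the Gale--Shapley algorithm. \emph{American Mathematical Monthly} 88.
\item Ehlers, L. and M. B. Yenmez (2026). Priority blockers: Welfare and incentives in matching under general constraints. arXiv:2609.25481.
\item Gale, D. and M. Sotomayor (1985). Some remarks on the stable matching problem. \emph{Discrete Applied Mathematics} 11.
\item Hatfield, J. W., S. D. Kominers and A. Westkamp (2021). Stability, strategy-proofness, and cumulative offer mechanisms. \emph{Review of Economic Studies} 88.
\item Hatfield, J. W. and P. Milgrom (2005). Matching with contracts. \emph{American Economic Review} 95.
\item Kamada, Y. and F. Kojima (2024). Fair matching under constraints: Theory and applications. \emph{Review of Economic Studies} 91.
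\item Kawase, Y. and A. Iwasaki (2017). Near-feasible stable matchings with budget constraints. arXiv:1705.07643.
\item Kojima, F., A. Tamura and M. Yokoo (2018). Designing matching mechanisms under constraints: An approach from discrete convex analysis. \emph{Journal of Economic Theory} 176.
\item McDermid, E. and D. Manlove (2010). Keeping partners together: Algorithmic results for the hospitals/residents problem with couples. \emph{Journal of Combinatorial Optimization} 19.
\item Nguyen, T. and R. Vohra (2018). Near-feasible stable matchings with couples. \emph{American Economic Review} 108.
\item Roth, A. E. (1982). The economics of matching: Stability and incentives. \emph{Mathematics of Operations Research} 7.
\item Westkamp, A. (2013). An analysis of the German university admissions system. \emph{Economic Theory} 53.
\end{list}
\end{small}

\end{document}
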